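\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\fraku}{\mathfrak u}
\newcommand{\xalg}{\mathfrak X_{\mathrm{alg}}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
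\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Algebraic Vector Fields on Smooth Affine Varieties are $1.5$-generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth affine variety over a field of characteristic zero. We prove that any nonzero algebraic vector field on $X$, together with a second one in general position, generates the Lie algebra of all algebraic vector fields. The second field can be taken to be the projection to $X$ of a cubic vector field on the ambient space. This applies in particular to compact homogeneous spaces, and it answers a question of Beldiev and Pogudin about affine space. As a consequence, on every closed, connected manifold, the flows of an open and dense set of pairs of vector fields generate dense subgroups of the identity component of the diffeomorphism group.
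\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\kk$ be a field of characteristic zero. By a \emph{variety} we mean a geometrically integral affine $\kk$-scheme $X$ of finite type and of dimension $n\geq1$. We write $\Ocal(X)$ for its coordinate ring and $\xalg(X)$ for the Lie algebra of \emph{algebraic vector fields}, i.e., of $\kk$-derivations of $\Ocal(X)$. A Lie algebra is \emph{$1.5$-generated} if each of its nonzero elements belongs to a generating pair.

Suppose that $X$ is smooth, and fix a closed embedding $X\subseteq\A^N$ with coordinates $x_1,\ldots,x_N$. By smoothness, $U\mapsto(Ux_1,\ldots,Ux_N)$ identifies $\xalg(X)$ with a direct summand of $\Ocal(X)^N$. Applying a projection onto this summand to the standard basis, we obtain $G_1,\ldots,G_N\in\xalg(X)$ with
\begin{equation}\label{eq:G}
U=\sum_{i=1}^N(Ux_i)\,G_i\quad\text{for all }U\in\xalg(X).
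\end{equation}
Fix any vector fields $G_i$ satisfying~\eqref{eq:G}, and let
$$
\sE_3:=\Bigl\{\sum_{i=1}^Np_iG_i \Bigm| p_i\in\kk[x_1,\ldots,x_N],\ \deg p_i\leq3\Bigr\}.
$$
For $X=\A^n$ with its standard coordinates, $\sE_3$ is the space of polynomial vector fields of degree at most three. We prove:

\begin{mainthm}\label{thm:main}
Let $X$ be a smooth variety, $V\in\xalg(X)$ be nonzero, and $E\subseteq\xalg(X)$ be any finite-dimensional subspace containing $\sE_3$. Then, $\xalg(X)=\Lie\{V,W\}$ for all $W$ in a nonempty Zariski open subset of $E$.
\end{mainthm}

Since $E$ does not depend on $V$, a single $W$ can be chosen for any finite set of nonzero vector fields $V$. The degree three cannot be replaced by two, because the vector fields of degree at most two on $\A^1$ form a proper Lie subalgebra. Nor can smoothness be weakened:

\begin{maincor}\label{cor:iff}
For a variety $X$, the Lie algebra $\xalg(X)$ is $1.5$-generated if and only if $X$ is smooth.
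\end{maincor}

\begin{proof}
Theorem~\ref{thm:main} gives one direction. If $X$ is singular, then the ideal $I$ of its singular locus is nonzero, proper, and stable under all derivations~\cite{Seidenberg}. Thus, the spaces $I^j\xalg(X)$ are Lie ideals. The $\Ocal(X)$-module $\xalg(X)$ is nonzero, finitely generated, and torsion-free, so these ideals are nonzero and, by Nakayama's lemma, strictly decreasing. The quotient by $I^2\xalg(X)$ has dimension at least two, so no element of this ideal belongs to a generating pair.
\end{proof}

The same argument, with $I$ generated by the $p$th power of a nonzero nonunit, shows that $1.5$-generation fails for every variety in characteristic $p>0$.

Our starting point is the work of Jiang and Chen~\cite{JC} on \emph{compact homogeneous spaces}: connected manifolds $M$ of positive dimension with a smooth transitive action of a compact Lie group $K$. They prove that the Lie algebra $\xalg(M)$ of $K$-finite vector fields has two generators. Their first generator is a suitably chosen infinitesimal generator of the action, and outside the case of tori, the second one is built from a specially constructed equivariant embedding. By Theorem~\ref{thm:main}, both the first generator and the embedding can be arbitrary:

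\begin{maincor}\label{cor:homogeneous}
Let a compact homogeneous space $M$ be embedded as an orbit of an orthogonal representation of $K$ on $\R^N$, and let $V\in\xalg(M)$ be nonzero. For all polynomial maps $p\colon\R^N\to\R^N$ in a nonempty Zariski open subset of the maps of degree at most three, $V$ and the orthogonal projection of $p|_M$ onto $TM$ generate $\xalg(M)$.
\end{maincor}

\begin{proof}
Let $X$ be the Zariski closure of $M$ in $\A^N_\R$. Invariant polynomials separate the orbits of $K$, so $X(\R)=M$. The ring $\Ocal(X)\otimes\C$ consists of analytic functions on the connected manifold $M$, so it is a domain. The ideal of the singular locus of $X$ is nonzero and $K$-stable. If $f\neq0$ belongs to it, then so does the average of $f^2$ over $K$, which is a positive constant. Hence, $X$ is a smooth variety, and $\xalg(X)$ consists of the restrictions of the polynomial vector fields tangent to $M$. These are exactly the $K$-finite vector fields~\cite[Section~2.1]{JC}. The orthogonal projections of the coordinate vector fields onto $TM$ are $K$-finite and satisfy~\eqref{eq:G}, so Theorem~\ref{thm:main} applies with $E=\sE_3$.
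\end{proof}

Every closed manifold has a real algebraic model, so Theorem~\ref{thm:main} also has consequences in the absence of any symmetry. Let $\mathfrak X(M)$ be the Lie algebra of smooth vector fields on $M$ and $\Diff_0(M)$ be the identity component of the diffeomorphism group, both with the $\mathrm C^\infty$-topology.

\begin{maincor}\label{cor:diff}
Let $M$ be a closed, connected manifold of positive dimension.
\begin{enumerate}
\item The pairs that generate a dense Lie subalgebra of $\mathfrak X(M)$ form an open and dense subset of $\mathfrak X(M)^2$. The flows of each such pair generate a dense subgroup of $\Diff_0(M)$.
\item The group $\Diff_0(M)$ has a dense subgroup with three generators. If $M$ is a compact homogeneous space, then it has one with two generators.
\end{enumerate}
\end{maincor}

We now compare these statements with earlier work. The only result that we know for all smooth complex affine varieties is due to Bouaziz~\cite[Theorem~1.1]{Bouaziz}: $\xalg(X)$ is finitely generated, with no bound stated on the number of generators. For curves, see also~\cite[Theorem~15]{Mathieu}. For affine space, Andrist~\cite{Andrist} found three generators and Beldiev~\cite{Beldiev} found two. Three generators are known for connected, semi-simple matrix groups~\cite{JCgroups}, and two for compact homogeneous spaces~\cite{JC}. The generators in~\cite{Andrist,JCgroups} are complete vector fields; we make no such claim on noncompact spaces.

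Beldiev and Pogudin~\cite{BP} proved that the vector fields of constant divergence on $\A^n$ form a $1.5$-generated Lie algebra, and that for $n\geq2$, every vector field of nonconstant divergence belongs to a generating pair of $\xalg(\A^n_\C)$. They asked whether $\xalg(\A^n)$ and its divergence-free subalgebra are $1.5$-generated~\cite[Problem~1]{BP}. Theorem~\ref{thm:main} answers the first question; we do not treat the second.

Finite topological generation of $\mathfrak X(M)$ and $\Diff_0(M)$ for closed manifolds goes back to Lukatskii; see the account in~\cite[Section~1]{JC}. Two flows were shown to suffice on spheres in~\cite{DeTurck} and on compact homogeneous spaces in~\cite{JC}, where three diffeomorphisms are also obtained. Corollary~\ref{cor:diff} extends both counts to all closed, connected manifolds, and lowers the second to the minimum on homogeneous spaces. We do not settle whether two diffeomorphisms suffice on every closed manifold.

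The proof of Theorem~\ref{thm:main} shows that $\frakg:=\Lie\{V,W\}$ is a module over $\Ocal(X)$. Looking for modules inside a Lie algebra of vector fields is a familiar strategy from the work of Kaliman and Kutzschebauch~\cite{KK}. Here, we study the ring of functions $f$ with $f\frakg\subseteq\frakg$. Elements of this ring are supplied by a polynomial that Razmyslov~\cite{Razmyslov} introduced in order to recover $\Ocal(X)$ from $\xalg(X)$. The main work is to show that the ring separates points, and that $\Ocal(X)$ is integral over it.

Section~\ref{sec:criterion} gives a criterion for a Lie subalgebra to be all of $\xalg(X)$ and constructs Razmyslov's polynomial. In Section~\ref{sec:general}, we verify the criterion for $W$ in general position, which proves Theorem~\ref{thm:main}. Corollary~\ref{cor:diff} is proved in Section~\ref{sec:compact}.

\step{Notation:}
In Sections~\ref{sec:criterion} and~\ref{sec:general}, $X\subseteq\A^N$ is smooth, and $\kk$ is algebraically closed until Subsection~\ref{ssec:proof}. A property holds for \emph{general} points if it holds on a nonempty Zariski open set. The diagonal of $X^2$ is denoted by $\Delta$. On $\A^n$, we use coordinates $u_1,\ldots,u_n$, and we identify $\partial_i:=\partial/\partial u_i$ with the basis vector $e_i\in\kk^n$. We let $\sP_j$ be the space of vector fields on $\A^n$ whose components have degree at most $j$. A \emph{Lie monomial} is an iterated bracket of the given elements.

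\step{Stable ideals:}
We use two standard facts about an ideal $I\subseteq\Ocal(Y)$, where $Y$ is a smooth variety, that is stable under a set of vector fields.
\begin{itemize}
\item[(I1)] If $I\neq0$ and the values of these vector fields span $T_yY$, then some element of $I$ does not vanish at $y$. Indeed, a positive order of vanishing at $y$ is lowered by one of them.
\item[(I2)] The minimal primes over $I$ are stable under the same vector fields~\cite{Seidenberg}.
\end{itemize}

\section{Multipliers and a criterion for generation}\label{sec:criterion}

Let $\frakg$ be a Lie subalgebra of $\xalg(X)$. We call $f\in\Ocal(X)$ a \emph{multiplier} of $\frakg$ if $f\frakg\subseteq\frakg$. We call $\frakg$ \emph{doubly transitive} if the evaluation map $\frakg\to T_pX\oplus T_qX$ is surjective for all distinct $p,q\in X$.

These two notions do not detect that $\frakg$ may extend to a variety larger than $X$, as $\kk[t]\partial_t$ does for $X=\A^1\setminus\{0\}$. We therefore add a condition at infinity.

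\begin{definition}
A \emph{valued point} of $X$ is a $\kk$-algebra homomorphism $\gamma$ from $\Ocal(X)$ to a field with a non-archimedean absolute value that is trivial on $\kk$. For $W\in\xalg(X)$, put
$$
\|\gamma\|:=\max_i|\gamma(x_i)|\quad\text{and}\quad\|W(\gamma)\|:=\max_i|\gamma(Wx_i)|.
$$
We say that $W$ is \emph{steep} if $\|W(\gamma)\|\geq\|\gamma\|^3$ for every valued point with $\|\gamma\|>1$.
\end{definition}

\begin{theorem}\label{thm:criterion}
If a Lie subalgebra $\frakg\subseteq\xalg(X)$ has a nonconstant multiplier, is doubly transitive, and contains a steep vector field, then $\frakg=\xalg(X)$.
\end{theorem}

We prove the theorem in Subsections~\ref{ssec:integral} and~\ref{ssec:criterion}, and produce multipliers in Subsection~\ref{ssec:razmyslov}.

\subsection{Integrality}\label{ssec:integral}

Steepness is used only in the next lemma.

\begin{lemma}\label{lem:integral}
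Let $B\subseteq\Ocal(X)$ be a unital $\kk$-subalgebra that separates the points of $X$, and suppose that $WB\subseteq B$ for a steep vector field $W$. Then, $\Ocal(X)$ is a finite $B$-module, and the two rings have the same field of fractions.
\end{lemma}

\begin{proof}
We follow the flow of $W$ from a valued point at infinity at which $B$ is bounded.

\step{Step 1: for every $\kk$-algebra homomorphism $\Theta$ from $\Ocal(X)$ to a field, $\Theta(B)$ and $\Theta(\Ocal(X))$ generate the same subfield.}
The functions $b(p)-b(q)$, for $b\in B$, have $\Delta$ as their common zero set in $X^2$. By the Nullstellensatz, two homomorphisms from $\Ocal(X)$ to a field that agree on $B$ are therefore equal. On the other hand, a nontrivial finitely generated field extension $F_1/F_0$ in characteristic zero has two distinct $F_0$-embeddings into an algebraic closure of $F_1$. This proves the claim. Applied to the inclusion $\Ocal(X)\subseteq\kk(X)$, it gives the assertion on fields of fractions.

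\step{Step 2: a valued point at infinity.}
It remains to show that all $x_i$ are integral over $B$. Suppose not. Then, some valuation ring $\mathcal R$ of $\kk(X)$ contains $B$ but not all $x_i$. Let $1/\pi$ be a coordinate of least valuation, so that $\pi$ is a nonunit of $\mathcal R$ and $\pi x_i\in\mathcal R$ for all $i$. The ideal $\mathfrak p:=\bigcap_j\pi^j\mathcal R$ is the largest prime that does not contain $\pi$, and $\mathfrak q:=\sqrt{\pi\mathcal R}$ is the smallest prime that does. Hence, $(\mathcal R/\mathfrak p)_{\mathfrak q}$ is a valuation ring of rank one. Let $F$ be a complete, algebraically closed valued extension of its field of fractions. The composition $\gamma\colon\Ocal(X)\subseteq\mathcal R[1/\pi]\to F$ is a valued point, and with $\sigma:=\gamma(\pi)$, we have
$$
|\gamma(b)|\leq1\ \text{ for all }b\in B,\qquad\|\gamma\|=|\sigma|^{-1}>1.
$$

\step{Step 3: the flow.}
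Define a homomorphism $\Theta\colon\Ocal(X)\to F[[\tau]]$ by
$$
\Theta(f):=\sum_{j\geq0}\frac{\gamma(W^jf)}{j!}\,\sigma^j\tau^j,
$$
so that
\begin{equation}\label{eq:flow}
\Theta(Wf)=\sigma^{-1}\frac{d}{d\tau}\Theta(f).
\end{equation}
Let $\mathcal T\subseteq F[[\tau]]$ be the Tate algebra of series $\sum c_j\tau^j$ with $|c_j|\to0$. Its Gauss norm $\max_j|c_j|$ is multiplicative. By the Weierstrass preparation theorem, each nonzero element of $\mathcal T$ is a unit times a finite product of primes $\tau-a$ with $|a|\leq1$; see~\cite[Chapter~5]{BGR}. Since $|j!|=1$ and $|\sigma|<1$, we have $\Theta(B)\subseteq\mathcal T$. By Step~1, $\Theta$ takes values in the field of fractions of $\mathcal T$.

Suppose that some $\Theta(x_i)$ has a pole at a prime $\tau-a$, and let $r\geq1$ be the largest order of these poles at $\tau-a$. For the absolute value $2^{-\operatorname{ord}_{\tau-a}}$, the map $\Theta$ is a valued point with $\|\Theta\|=2^r$. By~\eqref{eq:flow}, $\|W(\Theta)\|\leq2^{r+1}<2^{3r}$, contrary to steepness.

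Hence, all $\Theta(x_i)$ belong to $\mathcal T$. Now regard $\Theta$ as a valued point for the Gauss norm. The constant terms show that $\|\Theta\|\geq\|\gamma\|>1$. Differentiation does not increase the Gauss norm, so~\eqref{eq:flow} gives $\|W(\Theta)\|\leq\|\gamma\|\,\|\Theta\|\leq\|\Theta\|^2$. This again contradicts steepness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{ssec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The multipliers of $\frakg$ form a unital subalgebra $B\subseteq\Ocal(X)$. It is stable under $\frakg$, because
\begin{equation}\label{eq:leibniz}
(Uf)\,U'=[U,fU']-f\,[U,U'].
\end{equation}
The ideal of $\Ocal(X^2)$ generated by the functions $b(p)-b(q)$, for $b\in B$, is thus stable under the vector fields $(U,U)$, for $U\in\frakg$. It is nonzero since $B\neq\kk$. By double transitivity and~(I1), it has no zero outside $\Delta$, i.e., $B$ separates points.

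By Lemma~\ref{lem:integral}, the $B$-module $\Ocal(X)$ has finitely many generators, and these have a common denominator in $B$. Hence, the conductor $I:=\{f\in\Ocal(X)\mid f\Ocal(X)\subseteq B\}$ is a nonzero ideal of $\Ocal(X)$. It is stable under $\frakg$, since $(Uf)h=U(fh)-f(Uh)\in B$ for $U\in\frakg$, $f\in I$, and $h\in\Ocal(X)$. By~(I1), $I$ has no zero, so $B=\Ocal(X)$. Thus, $\frakg$ is an $\Ocal(X)$-submodule of $\xalg(X)$ that spans every tangent space, and Nakayama's lemma completes the proof.
\end{proof}

\subsection{Razmyslov's polynomial}\label{ssec:razmyslov}

For a commutative $\Q$-algebra $R$ with $n$ commuting derivations, equip $R^n$ with the usual bracket of vector fields in coordinates. The following proposition is essentially due to Razmyslov~\cite{Razmyslov,RazmyslovBook}, as are the two devices in its proof: alternation in sets of $n^2+2n$ variables, and multiplication by traces. We give a full proof of the form that we need.

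\begin{proposition}\label{prop:razmyslov}
For every $n\geq1$, there are $s\geq1$, a multilinear associative polynomial $\Pi(z_1,\ldots,z_s)$ over $\Q$, and a nonzero multilinear expression $c(U_1,\ldots,U_s)$ over $\Q$ in the components of the $U_i$ and their derivatives, such that
\begin{equation}\label{eq:razmyslov}
\Pi(\ad_{U_1},\ldots,\ad_{U_s})\,U=c(U_1,\ldots,U_s)\,U
\end{equation}
for all $R$ as above and all $U,U_1,\ldots,U_s\in R^n$. Moreover, $c(U_1,\ldots,U_s)$ is nonconstant for some $U_i\in\Q[u_1,\ldots,u_n]^n$.
\end{proposition}

\begin{proof}
Put $d:=n^2+2n=\dim\mathfrak{sl}_{n+1}$.

\step{Step 1: there is a multilinear polynomial $P$ over $\Q$ whose variables are partitioned into blocks of size $d$, which is alternating in each block, and which does not vanish identically on $\ad(\mathfrak{sl}_{n+1})$.}
Let $\fraku:=\mathfrak{su}_{n+1}$, with inner product $\langle b,b'\rangle:=-\operatorname{tr}(\ad_b\ad_{b'})$ and an orthonormal basis $v_1,\ldots,v_d$. Call a multilinear map from a power of $\fraku$ to $\operatorname{End}(\fraku)$ \emph{realizable} if it is a real multilinear polynomial in the adjoint operators of its arguments. Products of realizable maps in disjoint sets of arguments are realizable. So are their transposes, since adjoint operators are skew-symmetric.

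Since $\ad$ is injective, there are $d$ positions $(i_l,j_l)$ for which the linear forms $a\mapsto(\ad_a)_{i_lj_l}$ are independent. For $0\leq l\leq d$, let $T_l$ be the matrix unit in position $(j_l,i_{l+1})$, where $j_0=i_{d+1}=1$. Then,
$$
\sum_{\varsigma\in S_d}\operatorname{sgn}(\varsigma)\,T_0\ad_{a_{\varsigma(1)}}T_1\cdots\ad_{a_{\varsigma(d)}}T_d
$$
is a matrix unit times $\det\bigl((\ad_{a_m})_{i_lj_l}\bigr)_{l,m}$, so it is not identically zero. By Burnside's theorem, each $T_l$ is a linear combination of products of adjoint operators. Choose one product for each $l$ so that the sum remains nonzero, and replace the factors of these products by independent variables. The result is a nonzero realizable map that is alternating in $a=(a_1,\ldots,a_d)$. It thus has the form $\det(a)\,\Gamma(b_1,\ldots,b_r)$ with $\Gamma\neq0$ multilinear.

If a realizable map $\Psi$ is alternating in $a_1,\ldots,a_d$, then $\langle b,b'\rangle\Psi$ is realizable, because
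$$
\sum_{i=1}^d\Psi(\ldots,[b,[b',a_i]],\ldots)=\operatorname{tr}(\ad_b\ad_{b'})\,\Psi.
$$
Consequently, the following map is realizable:
$$
\det(a)\det(a')\;\Gamma(b_{11},\ldots,b_{r1})^{\mathsf T}\,\Gamma(b'_{11},\ldots,b'_{r1})\prod_{l=1}^r\prod_{i=2}^d\langle b_{li},b'_{li}\rangle.
$$
Antisymmetrize a polynomial that realizes it in each of the blocks $a$, $a'$, $(b_{l1},\ldots,b_{ld})$, and $(b'_{l1},\ldots,b'_{ld})$, and substitute $(v_1,\ldots,v_d)$ for every block. By orthonormality, the value is a positive multiple of
$$
\sum_{i_1,\ldots,i_r}\Gamma(v_{i_1},\ldots,v_{i_r})^{\mathsf T}\,\Gamma(v_{i_1},\ldots,v_{i_r})\neq0.
$$
The antisymmetrized polynomial is a real combination of rational polynomials with the same alternation. One of these is nonzero on $\ad(\fraku)$, hence on $\ad(\mathfrak{sl}_{n+1}(\C))$, and hence, by multilinearity, on $\ad(\mathfrak{sl}_{n+1}(\Q))$.

\step{Step 2: the operator $P(\ad_{U_1},\ad_{U_2},\ldots)$ has order zero.}
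The components of $P(\ad_{U_1},\ldots)U$ are multilinear expressions in the derivatives of the components of the arguments, with rational coefficients that do not depend on $R$. These coefficients are read off by substituting monomial vector fields $u^\alpha\partial_i$ and evaluating at the origin.

Give $u^\alpha\partial_i$ the weight $|\alpha|-1$; weights add under brackets. There are $n$ monomial fields of weight $-1$ and $n^2$ of weight $0$, so any $d$ distinct monomial fields have nonnegative total weight. By alternation, for monomial arguments, $P(\ad_{U_1},\ldots)U$ is either zero or has weight at least that of $U$. It therefore vanishes at the origin unless $U$ is constant. Thus, no derivative of $U$ occurs, and
$$
P(\ad_{U_1},\ldots)\,U=\mathbf M(U_1,\ldots)\,U
$$
for an $n\times n$ matrix $\mathbf M$ of multilinear differential expressions. The fields $\partial_i$, $u_i\partial_j$, and $u_i\sum_ju_j\partial_j$ span a copy of $\mathfrak{sl}_{n+1}$, so $\mathbf M\neq0$ by Step~1.

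\step{Step 3: from matrices to scalars.}
Let $S\neq0$ be the span of the values of $\mathbf M$ at the origin on polynomial vector fields over $\Q$. Linear changes of coordinates show that $S$ is stable under conjugation by $\mathrm{GL}_n(\Q)$. Hence, either $S$ consists of scalar matrices, or $n\geq2$ and $S\supseteq\mathfrak{sl}_n(\Q)$. In the first case, take $\Pi:=P$. In the second, products of two elements of $S$ span all matrices. There is a multilinear polynomial over $\Q$ whose values on $n\times n$ matrices are scalar and not all zero~\cite{Formanek}. Substituting for each of its variables a product of two copies of $P$ in new variables gives $\Pi$, with $c\neq0$.

Finally, choose polynomial fields with $c(U_1,\ldots,U_s)(0)\neq0$. Modify $U_1$ so that it keeps its jet of high order at $0$ and vanishes to high order at $e_1$. The resulting value of $c$ is nonconstant.
\end{proof}

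The left-hand side of~\eqref{eq:razmyslov} does not involve coordinates. The functions $c(U_1,\ldots,U_s)$ computed in \'etale charts of $X$ therefore glue to an element of $\Ocal(X)$. By~\eqref{eq:razmyslov}, \emph{this element is a multiplier of every Lie subalgebra that contains $U_1,\ldots,U_s$}. The same holds for smooth vector fields on a manifold.

\section{General position and the proof of Theorem~\ref{thm:main}}\label{sec:general}

Fix $V\neq0$ and $E\supseteq\sE_3$ as in Theorem~\ref{thm:main}. We check the three hypotheses of Theorem~\ref{thm:criterion} for $\Lie\{V,W\}$, with $W\in E$ general, in Propositions~\ref{prop:steep}, \ref{prop:multiplier}, and~\ref{prop:transitive}. The first is a dimension count at infinity. The other two are reduced, by rescaling near a point where $V$ does not vanish, to the case $X=\A^n$ and $V=\partial_1$.

\subsection{Steepness}

\begin{proposition}\label{prop:steep}
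A general $W\in E$ is steep.
\end{proposition}

\begin{proof}
By~\eqref{eq:G}, the evaluation map $E\to T_pX$ is surjective for all $p\in X$. Its kernels $H_p$ define a morphism from $X$ to the Grassmannian $\mathrm{Gr}$ of subspaces of codimension $n$ in $E$. Let $\overline X$ be the closure of its graph in $\mathbb P^N\times\mathrm{Gr}$, and $D\subseteq\overline X$ be the part over the hyperplane at infinity. Then, $D$ is projective and $\dim D\leq n-1$. The union of the subspaces $H$, for $(x,H)\in D$, is thus closed and of dimension less than $\dim E$. We show that every $W$ outside this union is steep.

Let $\gamma$ be a valued point with $\|\gamma\|>1$, and let $\mathcal R$ and $\mathfrak m$ be the valuation ring of its field and the maximal ideal. By properness, $\gamma$ extends to an $\mathcal R$-point of $\overline X$. Its reduction modulo $\mathfrak m$ is a point $(\tilde x,\tilde H)$ of $D$ over $\mathcal R/\mathfrak m$, where $\tilde H$ is the reduction of $H_\gamma\cap(E\otimes\mathcal R)$. The closed subscheme $\{(x,H)\in D\mid W\in H\}$ is empty, so $W\notin\tilde H$.

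Choose $l$ with $|\gamma(x_l)|=\|\gamma\|$. If $\|W(\gamma)\|<\|\gamma\|^3$, then
$$
W':=\sum_{i=1}^N\frac{\gamma(Wx_i)}{\gamma(x_l)^3}\;x_l^3\,G_i
$$
belongs to $E\otimes\mathfrak m$, and by~\eqref{eq:G}, it has the same value at $\gamma$ as $W$. Thus, $W-W'\in H_\gamma$ reduces to $W$, which is a contradiction.
\end{proof}

\subsection{Cubic vector fields on affine space}

By a \emph{cone}, we mean the common zero set of homogeneous polynomials of positive degree on a finite-dimensional vector space. We need the following facts about a cone $\cC\subseteq L$.
\begin{itemize}
\item[(C1)] If $L'\subseteq L$ is a subspace and $\overline\cC$ is the closure of the image of $\cC$ in $L/L'$, then $\codim_L\cC\geq\codim_{L/L'}\overline\cC+\codim_{L'}(\cC\cap L')$.
\item[(C2)] For a linear map $\iota\colon L'\to L$, we have $\codim_L\cC\geq\codim_{L'}\iota^{-1}(\cC)$.
\item[(C3)] For a family of cones whose equations have coefficients in a Noetherian ring $R$, the dimension is upper semicontinuous on $\operatorname{Spec}R$.
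\end{itemize}
Every component of $\cC$ contains $0$, so (C1) follows from the theorem on the dimension of fibers, applied to the fiber over $0$. Fact (C2) follows from (C1), applied to the image of $\iota$. Fact (C3) holds because the projectivized family is proper.

For $Q\in\sP_3$, let $r(Q)$ be the dimension of the image of $\Lie\{\partial_1,Q\}$ under $U\mapsto(U(0),U(e_1))\in\kk^{2n}$. For $m\geq1$, let
$$
\cC_m:=\{Q\in\sP_3\mid r(Q)\leq m\}.
$$
This is a cone: it is defined by the minors of size $m+1$ of the matrix whose columns are the values of the Lie monomials in $\partial_1$ and $Q$.

\begin{lemma}\label{lem:model-rank}
For $1\leq m<2n$, we have $\codim\cC_m>2n-m$.
\end{lemma}

\begin{proof}
For $j\in\{1,2,3\}$, $Q\in\sP_j$, and constant fields $a_1,\ldots,a_j$, put
$$
\mu_Q(a_1,\ldots,a_j):=\ad_{a_1}\cdots\ad_{a_j}Q\in\kk^n.
$$
The map $Q\mapsto\mu_Q$ identifies $\sP_j/\sP_{j-1}$ with $\operatorname{Hom}(\operatorname{Sym}^j\kk^n,\kk^n)$. Call an element $\mu$ of this space \emph{cyclic} if no proper subspace $S\ni e_1$ of $\kk^n$ satisfies $\mu(S,\ldots,S)\subseteq S$. Let $\rho(\mu)$ be the rank of the contraction $\mu(e_1,\cdot,\ldots,\cdot)\colon\operatorname{Sym}^{j-1}\kk^n\to\kk^n$.

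If $\mu_Q$ is cyclic, then $\Lie\{\partial_1,Q\}$ contains all constant fields. It then contains the affine fields $U=\ad_{a_2}\cdots\ad_{a_j}Q$, for which $U(e_1)-U(0)=\mu_Q(e_1,a_2,\ldots,a_j)$. Hence,
\begin{equation}\label{eq:cyclic}
r(Q)\geq n+\rho(\mu_Q)\quad\text{if $\mu_Q$ is cyclic.}
\end{equation}

Let $j\in\{2,3\}$ and $\nu:=\max\{1,n-1\}$. For $1\leq t<n$, the $t$-dimensional subspaces $S\ni e_1$ form a variety of dimension $(t-1)(n-t)$, and for each of them, the inclusion $\mu(S,\ldots,S)\subseteq S$ imposes $\binom{t+j-1}{j}(n-t)$ independent linear conditions. Since $\binom{t+j-1}{j}\geq2t-1$ and $t(n-t)\geq n-1$, the noncyclic maps lie in codimension at least $\nu$. (For $n=1$, there are none.)

Contraction with $e_1$ is a linear surjection onto $\operatorname{Hom}(\operatorname{Sym}^{j-1}\kk^n,\kk^n)$. Thus, for $j=3$, the condition $\rho<n$ has codimension $\binom{n+1}2-n+1\geq\nu$. For $j=2$, the condition $\rho<n$ has codimension $1$, and $\rho=0$ has codimension $n^2\geq\nu$.

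For $j=2,3$, let $\delta_j$ be the codimension of the closure of the image of $\cC_m\cap\sP_j$ in $\sP_j/\sP_{j-1}$. Let $\delta_1$ be the codimension of $\cC_m\cap\sP_1$ in $\sP_1$. By (C1), $\codim\cC_m\geq\delta_1+\delta_2+\delta_3$. By~\eqref{eq:cyclic} and the counts above, $\delta_3\geq\nu$ and $\delta_2\geq1$. If $m>n$, then this gives $\codim\cC_m\geq n>2n-m$.

If $m\leq n$, then $\delta_2\geq\nu$. Also, $\delta_1\geq1$, by~\eqref{eq:cyclic} for the linear field that permutes $e_1,\ldots,e_n$ cyclically. Hence, $\codim\cC_m\geq2n-1$, which suffices for $m\geq2$. For $m=1$, the vector $(Q(0),Q(e_1))$, which is arbitrary for $Q\in\sP_1$, must be a multiple of $(e_1,e_1)$. So $\delta_1\geq2n-1$ and $\codim\cC_1\geq2n+1$.
\end{proof}

We also need one generating pair of the form $(\partial_1,Q)$ with $Q$ cubic. It is obtained from Kuranishi's separation of eigenvectors, which is used in the same way in~\cite{BP,JC}.

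\begin{lemma}\label{lem:model-pair}
There is $Q\in\sP_3$ with $\Lie\{\partial_1,Q\}=\xalg(\A^n)$.
\end{lemma}

\begin{proof}
For $n=1$, take $Q=u_1^3\partial_1$ and use $[u_1^2\partial_1,u_1^j\partial_1]=(j-2)u_1^{j+1}\partial_1$. For $n\geq2$, choose integers $h_i$ such that $2h_1$, $h_2$, the $-h_i$, and the $h_i-h_j$ with $i\neq j$ are pairwise distinct. Let
$$
Q_0:=\frac{h_1}6u_1^3\partial_1+\sum_{i\geq2}\frac{h_i}2u_1^2u_i\partial_i,\qquad
Q:=Q_0+u_2^2\partial_2+\sum_i\partial_i+\sum_{i\neq j}u_i\partial_j.
$$
Then, $\frakg:=\Lie\{\partial_1,Q\}$ contains $H:=\ad_{\partial_1}^2Q=\sum_ih_iu_i\partial_i$. The fields $Q_0$, $u_2^2\partial_2$, $\partial_i$, and $u_i\partial_j$ are eigenvectors of $\ad_H$ with the distinct eigenvalues listed above, so each belongs to $\frakg$. Since $[\partial_2,u_2^2\partial_2]=2u_2\partial_2$, we get $\sP_1\subseteq\frakg$. In particular, $\frakg$ is $\mathrm{GL}_n$-invariant and contains $u_1^2\partial_1$.

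For $j\geq1$, the homogeneous fields of degree $j+1$ form a sum of two irreducible $\mathrm{GL}_n$-modules, one of which is the kernel of the divergence. If $\sP_j\subseteq\frakg$, then $\frakg$ contains
$$
[u_2^2\partial_2,u_2^j\partial_1]=j\,u_2^{j+1}\partial_1\quad\text{and}\quad[u_2^j\partial_1,u_1^2\partial_1]=2u_1u_2^j\partial_1.
$$
The first is divergence-free and the second is not, so $\sP_{j+1}\subseteq\frakg$.
\end{proof}

\subsection{Rescaling}

Choose $o\in X$ with $V(o)\neq0$. Let $G'_1,\ldots,G'_n$ be $\kk$-linear combinations of the $G_i$ whose values at $o$ form a basis of $T_oX$, with $G_1'(o)=V(o)$. Let $y_1,\ldots,y_n$ be affine functions on $\A^N$ that vanish at $o$ and whose differentials restrict to the dual basis. They are \'etale coordinates on $X$ near $o$.

Let $F:=\kk((\lambda))$. Taylor expansion at $o$, followed by the substitution $y=\lambda u$, maps $\Ocal(X)$ into $\kk[u][[\lambda]]$. It turns a vector field $\sum_if_i(y)\,\partial/\partial y_i$ into $\lambda^{-1}\sum_if_i(\lambda u)\,\partial_i$, and it preserves brackets. Since the $y_i$ are affine, we can define an $F$-linear map
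$$
\iota\colon\sP_3\otimes F\to E\otimes F,\qquad\iota\Bigl(\sum_iQ_i\partial_i\Bigr):=\lambda\sum_iQ_i(y/\lambda)\,G'_i.
$$
For $Q\in\sP_3$, the fields $\lambda V$ and $\iota(Q)$ have components in $\kk[u][[\lambda]]$ in the coordinates $u$, and
\begin{equation}\label{eq:rescale}
\lambda V\equiv\partial_1,\qquad\iota(Q)\equiv Q\pmod\lambda.
\end{equation}

\begin{proposition}\label{prop:multiplier}
For general $W\in E$, the Lie algebra $\Lie\{V,W\}$ has a nonconstant multiplier.
\end{proposition}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:model-pair}. By Proposition~\ref{prop:razmyslov} and multilinearity, there are Lie monomials $\omega_1,\ldots,\omega_s$ in two variables for which $c(\omega_1(\partial_1,Q),\ldots,\omega_s(\partial_1,Q))$ is nonconstant. The function
$$
\Phi(W):=c\bigl(\omega_1(V,W),\ldots,\omega_s(V,W)\bigr)
$$
is a multiplier of $\Lie\{V,W\}$, and $\Phi$ is a polynomial map from $E$ to a finite-dimensional subspace of $\Ocal(X)$. So the set of $W$ for which $\Phi(W)$ is nonconstant is open. If it were empty, then $\Phi(\iota(Q))$ would belong to $F$. Replacing $V$ by $\lambda V$ multiplies this element by a power of $\lambda$. By~\eqref{eq:razmyslov}, the result can be computed in the coordinates $u$, and by~\eqref{eq:rescale}, it is congruent modulo $\lambda$ to a nonconstant polynomial in $u$. This is a contradiction.
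\end{proof}

For $z=(p,q)\in X^2$ and $W\in E$, let $r(z,W)$ be the dimension of the image of $\Lie\{V,W\}$ in $T_pX\oplus T_qX$. For $m\geq1$, let $\cC_m(z):=\{W\in E\mid r(z,W)\leq m\}$. As before, these cones are defined by minors, now with coefficients in $\Ocal(X^2)$.

\begin{lemma}\label{lem:rank}
For $1\leq m<2n$ and general $z\in X^2$, we have $\codim\cC_m(z)>2n-m$.
\end{lemma}

\begin{proof}
By (C3), it suffices to find one such point with values in $F$. Let $z$ be the pair of $F$-points of $X$ given by $u=0$ and $u=e_1$. At both points, the $\partial_i$ form a basis of the tangent space. The cone $\iota^{-1}(\cC_m(z))$ is thus defined by the minors of size $m+1$ of the values, at $u=0$ and $u=e_1$, of the Lie monomials in $\lambda V$ and $\iota(Q)$. By~\eqref{eq:rescale}, these minors are polynomials in $Q$ over $\kk[[\lambda]]$, and their reductions modulo $\lambda$ define $\cC_m$. Facts (C2) and (C3) now give
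$$
\codim\cC_m(z)\geq\codim\iota^{-1}(\cC_m(z))\geq\codim\cC_m,
$$
and Lemma~\ref{lem:model-rank} applies.
\end{proof}

\subsection{Double transitivity}

Lemma~\ref{lem:rank} concerns general pairs of points, whereas we must control all pairs. The next lemma bridges this gap. On $X^2\times E$, consider the vector fields
$$
\mathbf V(p,q,W):=(V(p),V(q),0)\quad\text{and}\quad\mathbf W(p,q,W):=(W(p),W(q),0).
$$

\begin{lemma}\label{lem:dominant}
Let $Z\subseteq X^2\times E$ be an irreducible closed subset, not contained in $\Delta\times E$, whose ideal is stable under $\mathbf W$. If $Z$ dominates $E$, then it dominates $X^2$.
\end{lemma}

\begin{proof}
We show that $Z$ dominates $X^\kappa$, first for $\kappa=1$ and either factor, and then for $\kappa=2$. Let $Z'$ and $Y$ be the closures of the images of $Z$ in $X^\kappa\times E$ and in $X^\kappa$. The derivation $\mathbf W$ preserves $\Ocal(X^\kappa\times E)$ and the ideal of $Z'$.

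Suppose that $Y\neq X^\kappa$, and let $z$ be a general point of $Y$. Since $\dim Z'\geq\dim E$, the fiber $Z'_z\subseteq E$ satisfies
\begin{equation}\label{eq:fiber}
\codim Z'_z\leq\dim Y<\kappa n.
\end{equation}
As $Y$ is smooth at $z$, some $f$ in the ideal of $Y$ has $d_zf\neq0$. If $\kappa=2$, then $z\notin\Delta$, and by the case $\kappa=1$ and generic smoothness, $T_zY$ surjects onto the tangent space of each factor. In either case, the restriction of $d_zf$ to each factor is therefore nonzero. We can thus choose local coordinates on each factor, together denoted by $t_1,\ldots,t_{\kappa n}$ and centered at $z$, such that $f=\sum_lt_l+O(t^2)$.

All functions $\mathbf W^jf$ vanish on $Z'$. Hence, with $W$ acting diagonally on $X^\kappa$,
$$
Z'_z\subseteq\cC:=\{W\in E\mid(W^jf)(z)=0\text{ for all }j\geq1\}.
$$
We show that $\codim\cC\geq\kappa n$, contrary to~\eqref{eq:fiber}.

Cubic polynomials have arbitrary $1$-jets at two distinct points: multiply affine functions by the square of an affine function that vanishes at exactly one of the points. Since the $G_i$ generate the module $\xalg(X)$, elements of $E$ also have arbitrary $1$-jets at two distinct points. So there are $A_l,B_l\in E$ that act on $X^\kappa$ as $\partial/\partial t_l+O(t^2)$ and $t_l\,\partial/\partial t_l+O(t^2)$, respectively.

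For $W=\sum_l(a_lA_l+b_lB_l)$, put $f_j(a,b):=(W^jf)(z)$, a homogeneous polynomial of degree $j$. The formal integral curve of $W$ through $z$ is constant when $a=0$, and to first order in $a$, it solves $\dot t_l=a_l+b_lt_l$. Hence,
$$
f_j(a,b)=\sum_la_lb_l^{\,j-1}+(\text{terms of degree at least two in }a).
$$
The polynomials $\varepsilon^{-1}f_j(\varepsilon a,b)$ define a family of cones over $\kk[\varepsilon]$. For $\varepsilon\neq0$, these cones are isomorphic to the preimage of $\cC$ in $\kk^{2\kappa n}$. For $\varepsilon=0$, the equations are $\sum_la_lb_l^{\,j-1}=0$, for $j\geq1$. Partition the indices $l$ into classes according to the value of $b_l$. By the Vandermonde determinant, the equations say that the $a_l$ sum to zero over each class. For a fixed partition into $h$ classes, the solutions have dimension $h+(\kappa n-h)=\kappa n$. The cone at $\varepsilon=0$ thus has codimension $\kappa n$, and (C3) and (C2) give $\codim\cC\geq\kappa n$.
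\end{proof}

\begin{proposition}\label{prop:transitive}
For general $W\in E$, the Lie algebra $\Lie\{V,W\}$ is doubly transitive.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the $\Ocal(X^2\times E)$-module of vector fields tangent to the fibers of the projection to $E$, and $\mathcal N'$ be the submodule generated by $\Lie\{\mathbf V,\mathbf W\}$. Both are stable under $\ad_{\mathbf V}$ and $\ad_{\mathbf W}$. By~\eqref{eq:leibniz}, the annihilator of $\mathcal N/\mathcal N'$ is stable under $\mathbf V$ and $\mathbf W$. Its zero set is
$$
\Sigma:=\{(z,W)\mid r(z,W)<2n\}.
$$
It suffices to show that an irreducible component $Z\not\subseteq\Delta\times E$ of $\Sigma$ cannot dominate $E$.

Suppose that it does, and put $m_0:=\dim Z-\dim E$. By (I2), the ideal of $Z$ is stable under $\Lie\{\mathbf V,\mathbf W\}$, so $Z$ dominates $X^2$ by Lemma~\ref{lem:dominant}. At a general point of $Z$, the vectors tangent to $Z$ that project to zero in $E$ form a space of dimension $m_0$. This space contains the values of $\Lie\{\mathbf V,\mathbf W\}$. Hence, $r\leq m:=\min\{m_0,2n-1\}$ at general points of $Z$, and thus on all of $Z$. Also, $m\geq1$, since $V\neq0$ and $Z$ dominates $X^2$.

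For general $z\in X^2$, the fiber $Z_z$ is then a subset of $\cC_m(z)$ of codimension $2n-m_0\leq2n-m$ in $E$. This contradicts Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kk$ is algebraically closed, then Propositions~\ref{prop:steep}, \ref{prop:multiplier}, and~\ref{prop:transitive} show that Theorem~\ref{thm:criterion} applies to $\Lie\{V,W\}$ for general $W\in E$.

For arbitrary $\kk$, we obtain a nonzero polynomial on $E\otimes\overline\kk$ outside whose zero set $V$ and $W$ generate $\xalg(X_{\overline\kk})$. The product of its Galois conjugates is defined over $\kk$, and it is nonzero on a nonempty Zariski open subset of $E$, since $\kk$ is infinite. Both $\xalg(X)$ and $\Lie\{V,W\}$ commute with extension of scalars, so they are equal for $W$ in this subset.
\end{proof}

\begin{remark}
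The theorem yields specific generators. Suppose that $X$, $V$, and the $G_i$ are defined over a subfield $\kk_0\subseteq\kk$. Then, $V$ and
$$
W:=\sum_{i=1}^N\sum_{|\alpha|\leq3}w_{i,\alpha}\,x^\alpha G_i
$$
generate $\xalg(X)$ whenever the $w_{i,\alpha}\in\kk$ are algebraically independent over $\kk_0$. Indeed, the translates $w+a$ by rational vectors $a$ are Zariski dense, so one of them gives a generating pair over $\kk$, and hence over $\kk_0(w)$. The $\kk_0$-automorphism $w\mapsto w-a$ of this field carries that pair to $(V,W)$. If $\kk=\R$ and $\kk_0$ consists of algebraic numbers, then by the Lindemann--Weierstrass theorem, the coefficients can be taken to be $e^{\sqrt p}$ for distinct primes $p$.
\end{remark}

\section{Compact manifolds}\label{sec:compact}

Let $M$ be a closed, connected manifold of dimension $n\geq1$. We use the classical fact that if finitely many vector fields generate a dense Lie subalgebra of $\mathfrak X(M)$, then their flows generate a dense subgroup of $\Diff_0(M)$; see~\cite[Theorem~1 and Remark~1]{AK} and~\cite[Section~1]{JC}. Proposition~\ref{prop:razmyslov} shows that the hypothesis of this fact survives perturbation:

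\begin{lemma}\label{lem:open}
For every $m\geq1$, the tuples that generate a dense Lie subalgebra of $\mathfrak X(M)$ form an open subset of $\mathfrak X(M)^m$.
\end{lemma}

\begin{proof}
The expression $c$ defines a continuous multilinear map $\mathfrak X(M)^s\to\mathrm C^\infty(M)$. Transplanting polynomial fields with nonconstant $c$ into small charts and cutting them off, we see that the values of $c$ separate points and tangent vectors. By compactness, finitely many values form an embedding of $M$ into a Euclidean space. Choose also finitely many vector fields that span $TM$.

Being an embedding and spanning $TM$ are open conditions. If a tuple generates a dense Lie subalgebra, then all the vector fields just used can therefore be taken to be Lie polynomials in that tuple. The same Lie polynomials have these two properties for every nearby tuple. The Lie algebra generated by a nearby tuple thus spans $TM$, and its multipliers include all polynomials in the components of an embedding. These polynomials are dense in $\mathrm C^\infty(M)$, so the Lie algebra is dense in $\mathfrak X(M)$.
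\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
By the Nash--Tognoli theorem~\cite[Section~14.1]{BCR}, we may assume that $M$ is a nonsingular real algebraic set. Its Zariski closure is geometrically integral, as in the proof of Corollary~\ref{cor:homogeneous}. Inverting the sum of the squares of generators of the ideal of the singular locus, we obtain a smooth variety $X$ over $\R$ with $X(\R)=M$. The $G_i$ span $TM$ and $\Ocal(X)$ is dense in $\mathrm C^\infty(M)$, so $\xalg(X)$ is dense in $\mathfrak X(M)$.

\step{Item 1.}
Any pair of smooth vector fields can be approximated by a pair $(V,W_0)$ of algebraic ones with $V\neq0$. Apply Theorem~\ref{thm:main} with $E=\sE_3+\R W_0$. A nonempty Zariski open subset of $E$ is dense in the Euclidean topology, so $\Lie\{V,W\}=\xalg(X)$ for some $W$ arbitrarily close to $W_0$. This proves density. Openness is Lemma~\ref{lem:open}, and the assertion on flows is the fact recalled above.

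\step{Item 2.}
Let $V\in\xalg(X)$ be nonzero, and choose $W$ with $\Lie\{V,W\}=\xalg(X)$. The Lie algebra generated by the fields $\ad_W^jV$, for $j\geq0$, is normalized by $V$ and $W$, so it is a nonzero ideal. The complexification of $\xalg(X)$ is simple by the theorem of Jordan and Siebert (see~\cite{BF}), so this ideal contains $W$. Hence, $V,\ad_WV,\ldots,\ad_W^mV$ generate $\xalg(X)$ for some $m$.

For $g:=e^{tW}$, we have $t^{-j}(g^*-1)^jV\to\ad_W^jV$ in $\mathfrak X(M)$ as $t\to0$. By Lemma~\ref{lem:open}, for small $t\neq0$, the fields $(g^j)^*V$, for $0\leq j\leq m$, generate a dense Lie subalgebra. Their flows are conjugates of the flow of $V$ by powers of $g$. Thus, $g$ and the flow of $V$ generate a dense subgroup of $\Diff_0(M)$, and so do $g$, $e^V$, and $e^{\sqrt2V}$.

If $M$ is a compact homogeneous space, take $X$ as in the proof of Corollary~\ref{cor:homogeneous}. The generators of circle subgroups span the Lie algebra of $K$, so one of them induces a nonzero algebraic vector field $V$ whose flow has period $1$. The powers of $e^{\sqrt2V}$ are dense in this flow, so $g$ and $e^{\sqrt2V}$ suffice.
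\end{proof}

\begin{thebibliography}{99}

\bibitem{Seidenberg} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem{JC} Y.~Jiang and X.~Chen, \emph{Algebraic vector fields on compact homogeneous spaces are $2$-generated}, arXiv:2611.22265.

\bibitem{Bouaziz} E.~Bouaziz, \emph{Symbols at infinity and Lie algebras of vector fields}, arXiv:2609.25973.

\bibitem{Mathieu} O.~Mathieu, \emph{Weakly Noetherian Lie algebra and the Sierra--Walton conjecture}, arXiv:2605.18116.

\bibitem{Andrist} R.~B.~Andrist, \emph{Integrable generators of Lie algebras of vector fields on $\C^n$}, arXiv:1808.06905.

\bibitem{Beldiev} I.~Beldiev, \emph{The Lie algebra of polynomial vector fields on the affine space is $2$-generated}, arXiv:2512.00604.

\bibitem{JCgroups} Y.~Jiang and X.~Chen, \emph{Algebraic vector fields of connected semi-simple matrix groups are $3$-generated}, arXiv:2610.41201.

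\bibitem{BP} I.~Beldiev and G.~Pogudin, \emph{The Lie algebra of polynomial vector fields on the affine space with constant divergence is $1.5$-generated}, arXiv:2608.13798.

\bibitem{DeTurck} D.~DeTurck, \emph{Rotations, shears, and two-generation on spheres}, arXiv:2610.27507.

\bibitem{KK} S.~Kaliman and F.~Kutzschebauch, \emph{Criteria for the density property of complex manifolds}, Invent. Math. 172 (2008), 71--87.

\bibitem{Razmyslov} Yu.~P.~Razmyslov, \emph{Simple Lie algebras in varieties generated by Lie algebras of Cartan type}, Math. USSR-Izv. 31 (1988), 541--573.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem{RazmyslovBook} Yu.~P.~Razmyslov, \emph{Identities of Algebras and Their Representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{Formanek} E.~Formanek, \emph{Central polynomials for matrix rings}, J. Algebra 23 (1972), 129--132.

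\bibitem{AK} A.~Agrachev and B.~Kazandjian, \emph{Approximate controllability on the group of volume-preserving diffeomorphisms}, arXiv:2601.16939.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BF} Y.~Billig and V.~Futorny, \emph{Lie algebras of vector fields on smooth affine varieties}, arXiv:1705.05900.

\end{thebibliography}

\end{document}
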